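\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wrom}{\mathbf{W}}
\newcommand{\xto}[1]{\xrightarrow{#1}}

\title[Darboux transformations by reduction of order]{Reduction of order and factorization of Darboux transformations on the superline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16S32; secondary: 58C50, 37K35}
\keywords{Darboux transformation, superline, gauge transformation, factorization, super Wronskian}

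\begin{document}

\begin{abstract}
We give a short proof of the factorization theorem for Darboux transformations on the superline, and correct its statement. A gauge transformation makes the seed function equal to $1$, after which an elementary factor is found by looking at free terms. Every Darboux transformation of an operator of even order without odd parameters factorizes into elementary ones. For odd order, and in the presence of odd parameters, this is false. We give counterexamples, and prove a necessary and sufficient condition that covers all cases. The same method shows that the classification by invariant subspaces and the super Wronskian formula need no restriction.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Darboux transformations on the superline, that is, relations
\begin{equation}\label{eq.int}
ML_0=L_rM
\end{equation}
between non-degenerate differential operators in $D=\p_\xi+\xi\p_x$, where $M$ is monic of order $r$. The main theorem of Li, Shemyakova and Voronov~\cite[Theorem~5.5]{LSV}, which first appeared in the note of Hill, Shemyakova and Voronov~\cite{HSV}, asserts that each such transformation is a composition of $r$ elementary transformations of order one. We simplify the proof and determine exactly when the assertion holds.

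It cannot be proved as printed, because \emph{in that generality it is false}. The argument of~\cite{HSV,LSV} chooses an invertible eigenfunction of $L_0$ in $\Ker M$, and there may be none. For instance, $M=D^2$ commutes with $D^3+\xi$, and also with the super Sturm--Liouville operator $\p_x^2+\xi\theta$, where $\theta$ is an odd constant. Neither of the resulting transformations factorizes (Example~\ref{ex.main}).

We prove the assertion in every instance where it is true. By Theorem~\ref{thm.main}, it always holds for operators of even order without odd parameters. In general, \emph{it holds if and only if $L_0$ is triangular in a basis of $\Ker M$ whose parities alternate, starting from even}. The second classification result of~\cite{LSV}, which describes Darboux transformations by invariant subspaces and super Wronskians, is valid for all orders and with odd parameters. We reprove it as Theorem~\ref{thm.class}.

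The simplification is as follows. The proof in~\cite{HSV,LSV}, the only earlier one known to us, is prepared by division with remainder, the computation of $\dim\Ker M$ from a system with an odd supermatrix, a B\'ezout theorem, and a description of first-order transformations. We use none of these. Once the eigenfunction has been made equal to $1$, the operators $M$ and $DL_0$ have no free term. Hence $M=ND$ and $DL_0=L_1D$, and cancelling $D$ in~\eqref{eq.int} completes the inductive step. The eigenfunction itself comes from a scalar ordinary differential equation. The whole proof consists of Section~\ref{sec.prop}, Lemma~\ref{lem.split} and Theorem~\ref{thm.main}.

Let us recall the history. On the ordinary line, iterated Darboux transformations were expressed through Wronskians by Crum~\cite{Crum} and Matveev, see~\cite{MS}. Factorization of an arbitrary intertwining relation was treated for Sturm--Liouville operators in~\cite{VS,BS}, and for general operators by Adler, Marikhin and Shabat~\cite{AMS}. On the superline, elementary transformations and their iterations are due to Liu~\cite{Liu} and to Liu and Ma\~nas~\cite{LM}, who introduced super Wronskians; see also~\cite{LN}. For matrix Schr\"odinger operators, intertwining relations that do not factorize were found by Sokolov~\cite{Sok}.

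Our tools are old. The scheme of removing one eigenfunction at a time and cancelling the corresponding factor is taken from~\cite{HSV,LSV}. Dividing by a known solution is d'Alembert's reduction of order, and the relation between factorizations and flags of solutions is classical for ordinary operators. Compatibility of gauge and Darboux transformations is noted in~\cite[Remark~5.4]{LSV}, and Hobby and Shemyakova~\cite[\S3]{HS} begin their study of multidimensional first-order transformations with the case $M=\p_t$. What we add is the use of this normalization for the entire argument, together with the corrected statement and the counterexamples.

\section{Free terms and gauge transformations on the superline}\label{sec.prop}

As in~\cite{HSV,LSV}, we allow ourselves to solve linear ordinary differential equations and to divide by non-zero functions of $x$. Precisely, `functions of $x$' form a differential field $K$ with constants $\CC$, in which every element has a primitive and every monic homogeneous linear equation of order $k$ has a $k$-dimensional solution space. (One may replace $\CC$ by a larger algebraically closed field containing any even parameters. For smooth complex-valued coefficients on an interval, each division means passing to a subinterval where the denominator has no zeros.)

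Let $\Lambda=\CC[\theta_1,\dots,\theta_q]$ be the Grassmann algebra of odd parameters, $q\geq0$. Functions on the superline are the elements of $\F=K[\xi,\theta_1,\dots,\theta_q]$, with $\xi$ odd. A function is invertible if and only if its value at $\xi=\theta_1=\dots=\theta_q=0$ is non-zero. For $f,g$ independent of $\xi$ we have $D(f+\xi g)=g+\xi f'$. Therefore
\begin{equation}\label{eq.onto}
D\colon\F\to\F \quad\text{is onto, and}\quad \Ker D=\Lambda .
\end{equation}

Differential operators $A=a_0D^n+a_1D^{n-1}+\dots+a_n$ commute with multiplication by $\Lambda$ from the right, and we take linear spans on that side. An operator is \emph{non-degenerate} of order $n$ if $a_k$ has parity $k\bmod2$ and $a_0$ is invertible. It is \emph{monic} if, moreover, $a_0=1$. The free term $a_n$ equals $A(1)$, so for any operator $A$,
\begin{equation}\label{eq.free}
A(1)=0\quad\Longleftrightarrow\quad A=BD\ \text{ for some operator } B .
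\end{equation}
Here $B$ has the same top coefficient as $A$ and order one less. By~\eqref{eq.onto}, a right factor $D$ can always be cancelled.

For an even invertible function $\f$, put $M_\f=\f\circ D\circ\f^{-1}$. The \emph{gauge transformation}
\[
f\mapsto\f^{-1}f,\qquad A\mapsto\f^{-1}\circ A\circ\f
\]
preserves products of operators, their action on functions, parities, orders and top coefficients. It sends $M_\psi$ to $M_{\psi/\f}$. In particular, it turns $\f$ into $1$ and $M_\f$ into $D$. To \emph{normalize $\f=1$} will mean to apply it to all the functions and operators under consideration.

\begin{lemma}\label{lem.ode}
Let $q=0$ and let $M=D^r+c_1D^{r-1}+\dots+c_r$ be monic. The even solutions of $Mf=0$ form a subspace of $K$ of dimension $\lceil r/2\rceil$.
\end{lemma}

\begin{proof}
The even functions are the elements of $K$, and the odd ones are the elements of $\xi K$. For $f\in K$ we have $D^{2k}f=f^{(k)}$ and $D^{2k-1}f=\xi f^{(k)}$. For even $r$, the term $c_1D^{r-1}f$ vanishes because $\xi^2=0$. Hence $Mf=Pf$ for even $r$ and $Mf=\xi Pf$ for odd $r$, where $P$ is a monic ordinary differential operator of order $\lceil r/2\rceil$.
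\end{proof}

\begin{de}
Functions $\f_0,\dots,\f_{r-1}$ form an \emph{alternating system} if they are linearly independent over $\Lambda$ and $\f_k$ has parity $k\bmod2$.
\end{de}

\begin{lemma}\label{lem.alt}
The first member of an alternating system is invertible. A sequence $1,\f_1,\dots,\f_{r-1}$ is an alternating system if and only if $D\f_1,\dots,D\f_{r-1}$ is one. For any operator $N$, the former spans $\Ker(ND)$ if and only if the latter spans $\Ker N$.
\end{lemma}

\begin{proof}
If an even function $\f_0$ is not invertible, each of its monomials contains some $\theta_i$. Then $\f_0\theta_1\cdots\theta_q=0$, contrary to independence. The other claims hold because, by~\eqref{eq.onto}, $D$ induces a parity-reversing isomorphism $\F/\Lambda\to\F$ that takes $\Ker(ND)/\Lambda$ onto $\Ker N$.
\end{proof}

\section{Digression: kernels and super Wronskians}\label{sec.wron}

This section is not used in the proof of the factorization theorem. It is needed for the classification by invariant subspaces.

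For an even supermatrix $A$ with invertible odd-odd block, the Berezinian is
\begin{equation}\label{eq.ber}
\Ber A=\frac{\det(A_{00}-A_{01}A_{11}^{-1}A_{10})}{\det A_{11}} .
\end{equation}
Interchanging the indices $0$ and $1$ defines $\Ber^*A$. Both are unchanged when a multiple of one row, with a coefficient of the appropriate parity, is added to another row. Both are defined and invertible if $A$ is invertible~\cite{Ber}. Let $\wrom(\f_0,\dots,\f_{r-1})$ be the matrix $(D^i\f_j)_{0\leq i,j<r}$, with row and column $i$ of parity $i\bmod2$. The \emph{super Wronskians} are $W=\Ber\wrom$ and $W^*=\Ber^*\wrom$. The following statement includes \cite[Lemma~2.8 and Theorem~4.5]{LSV}.

\begin{theorem}\label{thm.ker}
\textup{(a)} The kernel of a monic operator of order $r$ has an alternating basis of length $r$.

\textup{(b)} Every alternating system $\f_0,\dots,\f_{r-1}$ is a basis of the kernel of a unique monic operator $M$ of order $r$. Any operator annihilating the system is right divisible by $M$, and the matrix $\wrom(\f_0,\dots,\f_{r-1})$ is invertible.

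\textup{(c)} On a function $f$ of parity $r\bmod2$, this operator acts by
\begin{equation}\label{eq.wron}
Mf=\frac{W(\f_0,\dots,\f_{r-1},f)}{W(\f_0,\dots,\f_{r-1})}
\quad\text{or}\quad
Mf=\frac{W^*(\f_0,\dots,\f_{r-1},f)}{W^*(\f_0,\dots,\f_{r-1})}
\end{equation}
for even or odd $r$ respectively.
\end{theorem}

(For $f$ of the other parity, apply~\eqref{eq.wron} to $f\theta$ with a new odd constant $\theta$.)

\begin{proof}
Parts (a) and (b) are proved by induction, starting from $r=0$ and $M=1$.

(a) It suffices to find an even invertible solution $\f$. Indeed, normalizing $\f=1$ gives $M=ND$, and Lemma~\ref{lem.alt} applies. For $q=0$ such a solution exists by Lemma~\ref{lem.ode}, and the same induction writes $M$ as a product of operators $M_\psi$ with $\psi\in K$.

For any $q$, let $J\subset\F$ be the ideal generated by the $\theta_i$, and let $\bar M$ be $M$ with all $\theta_i$ set to zero. Being a product of operators $M_\psi$, it maps each $J^k$ onto itself. Start with a non-zero $f\in K\cap\Ker\bar M$, so that $Mf\in J$. Whenever $f$ is even and $Mf\in J^k$, choose an even $g\in J^k$ with $\bar Mg=Mf$. Then $M(f-g)=(\bar M-M)g\in J^{k+1}$. Since $J^{q+1}=0$, after $q$ such corrections we have an even invertible solution.

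(b) Normalize $\f_0=1$. By the Leibniz rule, this multiplies $\wrom$ by an invertible triangular matrix. Let $N$ be the operator corresponding to $D\f_1,\dots,D\f_{r-1}$. By Lemma~\ref{lem.alt}, $M=ND$ has the required kernel. An operator annihilating all the $\f_k$ has the form $BD$, where $B$ annihilates all the $D\f_k$. Thus $B=CN$ and $BD=CM$. Uniqueness follows by comparing orders and top coefficients. Finally, $\wrom(1,\f_1,\dots,\f_{r-1})$ is block triangular with diagonal blocks $1$ and $\wrom(D\f_1,\dots,D\f_{r-1})$, so it is invertible.

(c) We argue as for ordinary Wronskians. Let $M=D^r+c_1D^{r-1}+\dots+c_r$. To the last row of $\wrom(\f_0,\dots,\f_{r-1},f)$ add $c_k$ times row $r-k$, for $k=1,\dots,r$. The last row becomes $(0,\dots,0,Mf)$. For even $r$ this row is even, and expanding the numerator of~\eqref{eq.ber} along it gives $W(\f_0,\dots,\f_{r-1})\,Mf$. For odd $r$, do the same with $\Ber^*$.
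\end{proof}

\section{Darboux transformations. Factorization theorem}\label{sec.main}

\begin{de}
Let $L$ and $L'$ be non-degenerate operators with the same order and top coefficient. A \emph{Darboux transformation} $L\xto{M}L'$ of order $r$ is a monic operator $M$ of order $r$ such that $ML=L'M$. It is \emph{elementary} if $M=M_\f$ for an even invertible $\f$. Transformations are composed by multiplying their operators.
\end{de}

\begin{lemma}\label{lem.split}
Let $L_0\xto{M}L_r$ have order $r$. Suppose that $M\f=0$ and $L_0\f\in\f\Lambda$ for an even invertible $\f$. Then the transformation is a composition
\begin{equation}\label{eq.split}
L_0\xto{M_\f}L_1\xto{N}L_r ,
\end{equation}
where $N$ has order $r-1$.
\end{lemma}

\begin{proof}
Normalize $\f=1$. Both $M$ and $DL_0$ annihilate $1$, so by~\eqref{eq.free},
\begin{equation}\label{eq.key}
M=ND,\qquad DL_0=L_1D .
\end{equation}
Here $N$ is monic of order $r-1$, and $L_1$ has the parity, order and top coefficient of $L_0$. Now $NL_1D=NDL_0=L_rND$, and cancelling $D$ gives $NL_1=L_rN$.
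\end{proof}

\begin{theorem}\label{thm.main}
Let $L_0\xto{M}L_r$ be a Darboux transformation of order $r$ between non-degenerate operators of order $n$.

\textup{(a)} If $n$ is even and $q=0$, it is a composition of $r$ elementary transformations.

\textup{(b)} For arbitrary $n$ and $q$, it is a composition of $r$ elementary transformations if and only if $\Ker M$ has an alternating basis $\f_0,\dots,\f_{r-1}$ in which $L_0$ is triangular:
\[
L_0\f_k\in\f_0\Lambda+\dots+\f_k\Lambda\qquad(0\leq k<r).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq.int}, $L_0$ preserves $\Ker M$. We use induction on $r$; for $r=0$ there is nothing to prove.

(a) Being even, $L_0$ acts on the non-zero finite-dimensional complex space of Lemma~\ref{lem.ode}, and has an eigenvector $\f$ there. As a non-zero element of $K$, it is invertible. Apply Lemma~\ref{lem.split}, and then the inductive hypothesis to $N$.

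(b) Either condition gives a decomposition~\eqref{eq.split}. This is clear for the first. For the second, take $\f=\f_0$ and use Lemmas~\ref{lem.alt} and~\ref{lem.split}. Normalize $\f=1$, so that~\eqref{eq.key} holds. Then $L_0$ preserves $\Lambda=\Ker D$, and the isomorphism $\Ker M/\Lambda\to\Ker N$ induced by $D$ carries $L_0$ to $L_1$. Hence $1,\f_1,\dots,\f_{r-1}$ is an alternating basis of $\Ker M$ in which $L_0$ is triangular if and only if $D\f_1,\dots,D\f_{r-1}$ is an alternating basis of $\Ker N$ in which $L_1$ is triangular. Every alternating basis of $\Ker N$ has this form, by~\eqref{eq.onto}. The inductive hypothesis for $N$ gives both implications.
\end{proof}

With the help of Section~\ref{sec.wron}, we also recover \cite[Theorem~5.7]{LSV}, whether or not the transformation factorizes.

\begin{theorem}\label{thm.class}
For any non-degenerate $L_0$, the map $M\mapsto\Ker M$ is a bijection between Darboux transformations of $L_0$ of order $r$ and $L_0$-invariant free $\Lambda$-submodules of $\F$ of rank $\lceil r/2\rceil\,|\,\lfloor r/2\rfloor$. Its inverse is given by~\eqref{eq.wron}.
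\end{theorem}

\begin{proof}
By Theorem~\ref{thm.ker}, monic operators of order $r$ correspond bijectively to free submodules of this rank. If~\eqref{eq.int} holds, $\Ker M$ is invariant. Conversely, if $\Ker M$ is invariant, then $ML_0$ annihilates it, so $ML_0=L_rM$ for some $L_r$ by Theorem~\ref{thm.ker}(b). Since $M$ is monic, $L_r$ is unique and has the parity, order and top coefficient of $L_0$.
\end{proof}

Two further statements hold outside the range of Theorem~\ref{thm.main}(a).

\begin{coro}
Let $L_0\xto{M}L_r$ be as in Theorem~\ref{thm.main}.

\textup{(a)} If $n$ is odd and $q=0$, it is a composition of transformations of orders one and two.

\textup{(b)} If $n$ is even and the matrix of $L_0$ on $\Ker M$ has distinct eigenvalues at $\theta_1=\dots=\theta_q=0$, it is a composition of elementary transformations.
\end{coro}

\begin{proof}
(a) Take an even eigenvector $\f$ of $L_0^2$ in $\Ker M$. The span of $\f$ and $L_0\f$ is invariant and has dimension $1|0$ or $1|1$. It defines a transformation $L_0\xto{P}L'$ of order one or two, and $M=NP$ by Theorem~\ref{thm.ker}(b). Cancel the monic operator $P$ in $NL'P=L_rNP$ and use induction.

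(b) An even supermatrix over $\Lambda$ whose numerical part has distinct eigenvalues is diagonalized by an even invertible matrix~\cite[\S1.3, Corollary, part~2]{Sh}. Order the resulting basis so that the parities alternate, and apply Theorem~\ref{thm.main}(b).
\end{proof}

Second-order steps built from one even and one odd function were used by Liu and Ma\~nas~\cite{LMkp} for a different reason, namely to preserve the odd flows of super KP hierarchies.

\section{Examples of transformations that do not factorize}\label{sec.ex}

\begin{example}
The operator $M=D^2-1$ defines a transformation $D\to D$. If it factorized, $\Ker M$ would contain an even invertible $\f$ with $D\f=\f\lambda$ for an odd constant $\lambda$. But then $\f=D^2\f=\f\lambda^2=0$.
\end{example}

The next example is checked directly from the definitions. It shows that, for $n\geq1$, the hypothesis of Theorem~\ref{thm.main}(a) lists all the pairs $(n,q)$ for which every transformation factorizes.

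\begin{example}\label{ex.main}
Let $n\geq1$ and
\[
L=D^n+\xi\kappa,\qquad
\kappa=\begin{cases}1,& n\text{ odd},\\ \theta_1,& n\text{ even}.\end{cases}
\]
The coefficients do not depend on $x$, so $M=D^2=\p_x$ defines a transformation $L\to L$. Suppose that $M=(D+\nu)(D+\mu)$ with odd $\mu,\nu$, and that $(D+\mu)L=L_1(D+\mu)$. From
\[
(D+\nu)(D+\mu)=D^2+(\nu-\mu)D+(D\mu)+\nu\mu
\]
we get $\nu=\mu$ and $D\mu=0$. Thus $D+\mu$ annihilates $\f=1-\xi\mu$, and so it must annihilate $L\f=D^n\f+\xi\kappa$. The term $D^n\f$ equals $-\mu$ or $0$, and is annihilated by $D+\mu$. Therefore
\[
(D+\mu)L\f=(1+\mu\xi)\kappa\neq0,
\]
a contradiction. Enlarging the algebra of constants or shrinking the domain does not affect this computation.
\end{example}

In these two examples the source and the target coincide. One might hope that the two ends of a Darboux transformation can always be joined by \emph{some} chain of elementary transformations, whose product need not be $M$. This also fails.

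\begin{example}
Let $q=0$ and $L=D^3$. Suppose $M$ is the product of a chain of $r$ elementary transformations starting at $L$. In the basis of Theorem~\ref{thm.main}(b), the diagonal entries of $L$ vanish by parity. Hence $\Ker M\subset\Ker D^{3r}$ consists of polynomials in $x,\xi$. The coefficients of $M$ solve a linear system with the invertible matrix $\wrom$, so they are rational in $x$. By~\eqref{eq.int}, so are the coefficients of the target.

Now take $\f=e^x+e^{\omega x}$ with $\omega=e^{2\pi i/3}$. Since $L^2\f=\f$, the functions $\f$ and $L\f=\xi\f''$ span an invariant subspace. The corresponding operator $D^2+c_1D+c_2$ has
\[
c_1=\xi\left(\frac{\f'}{\f}-\frac{\f'''}{\f''}\right),\qquad c_2=-\frac{\f'}{\f},
\]
and comparing the coefficients of $D^4$ in~\eqref{eq.int} shows that the target is $D^3+2c_1D^2+\dotsb$. The function $\f$ has infinitely many complex zeros, none of them shared with $\f''$. So $c_1$ is not rational, and no chain of elementary transformations leads from $D^3$ to this operator.
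\end{example}

\end{document}
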